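\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\DeclareMathOperator{\disto}{disto}

\title{A counting proof of Mitra's theorem on height in splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a hyperbolic group $G$ split over a subgroup $H$ that is
quasi-isometrically embedded in the hyperbolic vertex groups. Mitra
proved that $H$ is quasiconvex in $G$ exactly when it has finite height.
We give a short proof. Geodesic polygons in a hyperbolic space are
logarithmically thin, and balls of logarithmic radius in a Cayley graph
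have polynomial size. Together these facts turn finite height into a
polynomial bound on the distortion of $H$. A second use of the first fact
turns that bound into quasiconvexity.

\medskip
\noindent{\bf Keywords.} Hyperbolic groups; height; quasiconvexity;
distortion; splittings of groups.
\end{abstract}

\section{Introduction}

Let $H$ be a finitely generated subgroup of a hyperbolic group $G$. Fix
finite generating sets for the two groups, the first contained in the
second, so that the Cayley graph $\Gamma_H$ is a subgraph of $\Gamma_G$.
Quasiconvexity of $H$ is a geometric property of this inclusion. Gitik,
Mitra, Rips and Sageev \cite{GMRS} showed that it forces the following
algebraic invariant to be finite.

\begin{definition}
The \emph{height} of $H$ in $G$ is the supremum of the integers $m$ for
which there are distinct cosets $g_1H,\dots,g_mH$ with
$\bigcap_{i}g_iHg_i^{-1}$ infinite. A finite subgroup has height $0$.
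\end{definition}

Swarup asked about the converse (see \cite{Be,M2}).

\begin{question}
Must a finitely presented subgroup of finite height in a hyperbolic group
be quasiconvex?
\end{question}

Mitra \cite[Theorem 4.6]{M2} answered this for edge groups of splittings.
Our purpose is to give a simpler proof of his theorem.

\begin{maintheorem}
Suppose that $G=G_1*_HG_2$ or $G=G_1*_H$, that $G$, $H$ and the vertex
groups are hyperbolic, and that both inclusions of $H$ into vertex groups
are quasi-isometric embeddings. Then $H$ is quasiconvex in $G$ if and
only if its height in $G$ is finite.
\end{maintheorem}

Several proofs are known. Mitra's rests on the ladders and coarse
Lipschitz retractions of \cite{M1}, from which he extracts hallways and
then annuli in the sense of Bestvina and Feighn \cite{BF}. It is well
known that finite height makes the action on the Bass--Serre tree
acylindrical, and I.~Kapovich \cite{Ka} proved quasiconvexity of the
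vertex groups of acylindrical graphs of hyperbolic groups. M.~Kapovich
and Sardar \cite{KS} obtain this within their general theory of trees of
hyperbolic spaces. Datta, Mandal and Tomar \cite{DMT} recently gave a
proof that constructs the boundary of $G$ by the method of Dahmani
\cite{Da}. For relatively hyperbolic versions see \cite{Pa,To}.

The proof below needs no retraction, flaring condition, combination
theorem, normal form estimate or boundary. Apart from the existence of
the Bass--Serre tree, it quotes two textbook facts, stated in \S2. The
saving comes from allowing errors of size $\log n$ along a path of length
$n$. With that allowance a vertex space geodesic can be pushed into
neighboring vertex spaces in one line, and the proof ends by counting
points.

Pushing geodesics from one vertex space to the next is an idea of
\cite{BF,M1}. That subexponential distortion implies quasiconvexity goes
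back to Gromov \cite{Gr} and is Proposition 2.6 of \cite{Ka}. To the best
of our knowledge the plan of proving a polynomial bound first and then
applying this gap is also I.~Kapovich's, and we regard \cite{Ka} as the
closest earlier work. Our contribution is the derivation of the
polynomial bound in \S4. The argument applies as well to finite graphs of
groups (Proposition \ref{graphs}).

\section{Preliminaries}

Edges of graphs have length $1$, and $N_r(Z)$ is the closed
$r$-neighborhood of $Z$. The distance from a vertex to a subgraph is
always attained at a vertex of the subgraph. A geodesic space is
\emph{$\delta$-hyperbolic} if each side of each geodesic triangle lies
within $\delta$ of the union of the other two.

\begin{definition}
The subgroup $H$ is \emph{$Q$-quasiconvex} in $G$ if every geodesic of
$\Gamma_G$ with endpoints in $H$ lies in $N_Q(H)$, and \emph{quasiconvex}
if this holds for some $Q$. Its \emph{distortion function} is
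\[
\disto(R)=\max\{\,|h|_H : h\in H,\ |h|_G\le R\,\},
\]
where $|\cdot|$ denotes word length.
\end{definition}

The two facts that we quote are these.
\begin{enumerate}
\item[(F1)] \cite[III.H.1.7]{BH} Given $\delta$ and $K\ge1$ there is
$C_0$ with the following property. If points $z_0,\dots,z_m$ of a
$\delta$-hyperbolic space satisfy
$K^{-1}|i-j|-K\le d(z_i,z_j)\le K|i-j|+K$ for all $i,j$, then
$\{z_0,\dots,z_m\}$ is at Hausdorff distance at most $C_0$ from any
geodesic joining $z_0$ to $z_m$.
\item[(F2)] \cite[III.$\Gamma$.3.2]{BH} A hyperbolic group has finitely
many conjugacy classes of finite subgroups. In particular their orders
are bounded.
\end{enumerate}

The three lemmas of this section are known. We prove them so that the
whole argument is in view. The first is essentially
\cite[III.H.1.6]{BH}.

\begin{lemma}\label{polygon}
In a $\delta$-hyperbolic space, let $c$ be a concatenation of at most $n$
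geodesics, $n\ge1$. Any geodesic joining the endpoints of $c$ lies within
$\delta(1+\log_2n)$ of $c$.
\end{lemma}

\begin{proof}
We show that the distance is at most $j\delta$ if $c$ has $2^j$ pieces,
possibly constant, and $j\ge1$. For $j=1$ this is the definition. For
$j>1$, the geodesic lies within $\delta$ of two geodesics joining the
endpoints of the two halves of $c$, and induction applies to each half.
Now take $j=1+\lfloor\log_2n\rfloor$.
\end{proof}

The next lemma is the distortion gap \cite{Gr,Ka}. Its proof follows the
usual proof of (F1).

\begin{lemma}\label{gap}
If $G$ is hyperbolic and the distortion function of $H$ is bounded by a
polynomial, then $H$ is quasiconvex in $G$.
\end{lemma}

\begin{proof}
Let $\Gamma_G$ be $\delta$-hyperbolic and let $\sigma$ be a geodesic with
endpoints in $H$. Choose a vertex $p$ of $\sigma$ maximizing $D=d(p,H)$.
We must bound $D$, and may assume $D\ge1$. Travel a distance $2D$ from
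$p$ in each direction along $\sigma$, stopping early if an endpoint is
reached, and call the resulting vertices $a$ and $b$. Let $a',b'$ be
points of $H$ nearest to $a,b$. Then $d(a',b')\le6D$. Join $a$ to $a'$ by
a geodesic, $a'$ to $b'$ by a shortest path in $\Gamma_H$, and $b'$ to
$b$ by a geodesic. The resulting path has at most $2D+\disto(6D)$ edges.

This path stays at distance at least $D$ from $p$. For the middle part
this is the definition of $D$. For the first part, either $a=a'\in H$, or
$d(p,a)=2D$ and $d(a,a')\le D$. The last part is symmetric. Lemma
\ref{polygon} therefore gives
\[
D\le\delta\bigl(1+\log_2(2D+\disto(6D))\bigr).
\]
The right side is $O(1+\log D)$, so $D$ is bounded independently of
$\sigma$.
\end{proof}

\begin{lemma}[\cite{GMRS}]\label{height}
A quasiconvex subgroup $H$ of a hyperbolic group $G$ has finite height.
\end{lemma}

\begin{proof}
Let $\Gamma_G$ be $\delta$-hyperbolic and $H$ be $Q$-quasiconvex. Suppose
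$g_1H,\dots,g_mH$ are distinct and $J=\bigcap_i g_iHg_i^{-1}$ is
infinite. Put $R=\max_i|g_i|_G$. Choose $x\in J$ so long that a geodesic
$[1,x]$ has a vertex $p$ farther than $R+2\delta$ from both ends. In a
geodesic quadrilateral with corners $1,g_i,xg_i,x$, the point $p$ is
within $2\delta$ of one of the other three sides, and that side can only
be $[g_i,xg_i]$. Both $g_i$ and $xg_i$ belong to $g_iH$. So each of the
$m$ disjoint cosets $g_iH$ meets the ball of radius $2\delta+Q$ about
$p$, and $m$ is at most the number of vertices in a ball of that radius.
\end{proof}

\section{The tree of spaces}

In this section and the next, $G$ splits over $H$ as in Theorem
\ref{main}. Let $T$ be the Bass--Serre tree \cite{Se}, with metric $d_T$,
and write $G_v$ for the stabilizer of a vertex $v$. The group $G$ acts
without inversions and transitively on edges, and some edge $e$ has
stabilizer $H$.

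We treat the two kinds of splitting together. For an amalgam, let
$u_1,u_2$ be the endpoints of $e$, with stabilizers $G_1,G_2$, and put
$t=1$. For an HNN extension, let $t$ be the stable letter, let $u_1$ be
the endpoint of $e$ with stabilizer $G_1$, and put $u_2=u_1$ and
$G_2=G_1$. In both cases $e$ joins $u_1$ to $tu_2$, and the two
inclusions of $H$ are
\[
h\mapsto h\in G_1,\qquad h\mapsto t^{-1}ht\in G_2.
\]

\subsection*{\it Construction of the space}

Choose finite generating sets $S_i\subset G_i\setminus\{1\}$, with
$S_1=S_2$ in the HNN case. Let $X$ be the graph with vertex set
$G\times\{u_1,u_2\}$ and with two kinds of edges:
\begin{enumerate}
\item an edge from $(g,u_i)$ to $(gs,u_i)$ for each $g\in G$ and
$s\in S_i$;
\item an edge $\rho_g$, called a \emph{rung}, from $(g,u_1)$ to
$(gt,u_2)$ for each $g\in G$.
\end{enumerate}
The group $G$ acts on $X$ by left multiplication. The formula
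$P(g,u_i)=gu_i$ defines an equivariant map $P:X\to T$, which collapses
the edges of the first kind and sends $\rho_g$ onto $ge$. For a vertex
$v$ of $T$, the \emph{vertex space} $X_v=P^{-1}(v)$ is a translate of the
Cayley graph of $G_1$ or $G_2$, and $G_v$ acts simply transitively on its
vertices. In particular $X$ is connected.

Write $d$ for the path metric of $X$ and $d_v$ for that of $X_v$, so that
$d\le d_v$ on $X_v$. From now on, distances and neighborhoods refer to
$d$ unless we say otherwise. We fix three constants.
\begin{itemize}
\item Every $(X_v,d_v)$ is $\delta$-hyperbolic.
\item Every vertex of $X$ has valence at most $q$, where $q\ge2$. Hence a
ball of radius $R$ about a vertex contains at most $q^{R+1}$ vertices.
\item Every finite subgroup of every $G_v$ has order at most $M$. Such an
$M$ exists by (F2).
\end{itemize}

\subsection*{\it Crossing an edge}

\begin{lemma}\label{cross}
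There is a constant $C$ with the following property. Suppose two rungs
lie over the same edge of $T$, with endpoints $w,w'$. Let $\mu$ be a
geodesic of $X_w$ joining their ends in $X_w$, and $\mu'$ a geodesic of
$X_{w'}$ joining their ends in $X_{w'}$. Then $\mu\subset N_C(\mu')$.
\end{lemma}

\begin{proof}
After a translation the rungs are $\rho_1$ and $\rho_h$ with $h\in H$.
Let $1=h_0,\dots,h_m=h$ be a geodesic of $\Gamma_H$. The ends of the
rungs $\rho_{h_i}$ form two sequences,
\[
(h_i,u_1)\in X_{u_1}\qquad\text{and}\qquad
(h_it,u_2)=t\cdot(t^{-1}h_it,u_2)\in X_{tu_2}.
\]
Both inclusions of $H$ are quasi-isometric embeddings, so (F1) applies to
each sequence in its own vertex space, with a constant $C_0$ independent
of $h$. Corresponding terms are joined by a rung, so $C=2C_0+1$ works.
\end{proof}

We can now describe the proof. Suppose a geodesic $\lambda$ of $X_v$ has
its endpoints joined in $X$ by a path of length $n$. Lemmas \ref{polygon}
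and \ref{cross} push each point of $\lambda$ either onto that path or one
step farther from $v$ in $T$, at a cost of $O(\log n)$. After a fixed
number of steps, every point of $\lambda$ has reached either the path or
one of at most $n$ vertex spaces far from $v$. When $H$ has finite
height, only polynomially many vertices of $X_v$ can do either.

\section{Proof of Main Theorem}

We begin with the count.

\begin{lemma}\label{count}
Let $v,w$ be vertices of $T$ with $G_v\cap G_w$ finite, and let $R\ge0$.
At most $Mq^{R+1}$ vertices of $X_v$ lie in $N_R(X_w)$.
\end{lemma}

\begin{proof}
Fix a vertex $o$ of $X_v$. A vertex of $X_v$ in $N_R(X_w)$ has the form
$go$, where $g\in G_v$ and $gP(z)=w$ for some vertex $z$ of $X$ with
$d(o,z)\le R$. There are at most $q^{R+1}$ choices of $z$. If $g,g'\in G_v$
both send $P(z)$ to $w$, then $g'g^{-1}\in G_v\cap G_w$. So each $z$
accounts for at most $M$ elements $g$.
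\end{proof}

\subsection*{\it Pushing a geodesic outward}

\begin{lemma}\label{push}
Let $x\ne y$ be vertices of $X_v$. Join them by a geodesic $\lambda$ of
$X_v$ and by a geodesic $\gamma$ of $X$. Put $n=d(x,y)$ and
$r=\delta(1+\log_2n)+C$. For each $k\ge1$ there is a set $W$ of at most
$n$ vertices of $T$, all at distance $k$ from $v$, such that
\[
\lambda\subset N_{kr}\Bigl(\gamma\cup\bigcup_{w\in W}X_w\Bigr).
\]
\end{lemma}

\begin{proof}
The \emph{depth} of a vertex $z$ of $X$ is $d_T(v,P(z))$. It changes by
$1$ along rungs and is constant along the other edges. A
\emph{$j$-excursion} is a maximal subpath of $\gamma$ all of whose
vertices have depth at least $j$. The only $0$-excursion is $\gamma$.

Let $\alpha$ be a $j$-excursion. Since $T$ is a tree, the vertices of
$\alpha$ of depth exactly $j$, which include its endpoints, lie in a
single vertex space $X_w$. If $j\ge1$, the edges of $\gamma$ just before
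and just after $\alpha$ are rungs over the same edge of $T$, namely the
edge leading from $w$ toward $v$. Choose a geodesic $\bar\alpha$ of $X_w$
joining the endpoints of $\alpha$, taking $\bar\gamma=\lambda$. Let $L_j$
be the union of the $\bar\alpha$ over all $j$-excursions $\alpha$. We
claim that
\begin{equation}\label{step}
L_j\subset N_r(\gamma\cup L_{j+1})\qquad\text{for all }j\ge0.
\end{equation}

Take a $j$-excursion $\alpha$ with endpoints in $X_w$. If it is a single
vertex, then $\bar\alpha\subset\gamma$. Otherwise $\alpha$ is a
concatenation of at most $n$ pieces, each of which is either an edge of
$X_w$ or a $(j+1)$-excursion $\beta$ together with the rungs before and
after it. Replace each piece of the second kind by a geodesic of $X_w$
with the same endpoints. By Lemma \ref{cross} this geodesic lies in
$N_C(\bar\beta)$. We have turned $\alpha$ into a concatenation of at most
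$n$ geodesics of $X_w$, all contained in $N_C(\gamma\cup L_{j+1})$. Lemma
\ref{polygon}, applied in $X_w$, puts $\bar\alpha$ within
$\delta(1+\log_2n)$ of this concatenation. This proves \eqref{step}.

Applying \eqref{step} $k$ times gives
$\lambda=L_0\subset N_{kr}(\gamma\cup L_k)$. There are at most $n$
$k$-excursions, so $L_k$ is contained in at most $n$ vertex spaces $X_w$,
each with $d_T(v,w)=k$.
\end{proof}

\subsection*{\it The polynomial bound}

\begin{theorem}\label{poly}
Suppose there is $k\ge1$ such that $G_v\cap G_w$ is finite whenever
$d_T(v,w)=k$. Then the vertex groups and $H$ are at most polynomially
distorted in $G$, and hence are quasiconvex in $G$.
\end{theorem}

\begin{proof}
Keep the notation of Lemma \ref{push}. The geodesic $\lambda$ has
$d_v(x,y)+1$ distinct vertices. At most $(n+1)q^{kr+1}$ of them lie
within $kr$ of $\gamma$. Each of the others lies within $kr$ of some
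$X_w$ with $w\in W$, so by Lemma \ref{count} there are at most
$nMq^{kr+1}$ of these. Thus
\[
d_v(x,y)\le(M+2)\,n\,q^{kr+1}=A\,d(x,y)^N,
\]
where $A=(M+2)q^{k(\delta+C)+1}$ and $N=1+k\delta\log_2q$.

Let $o=(1,u_i)$, and let $B$ be the maximum of $d(o,so)$ over the
generators $s$ of $G$. Then $d(o,go)\le B|g|_G$ for all $g\in G$. For
$g\in G_i\setminus\{1\}$ we obtain
\[
|g|_{G_i}=d_{u_i}(o,go)\le A\,(B|g|_G)^N.
\]
So the vertex groups are at most polynomially distorted. The same holds
for $H$, because it is quasi-isometrically embedded in $G_1$. Lemma
\ref{gap} now gives quasiconvexity.
\end{proof}

\begin{theorem}\label{main}
Suppose that $G=G_1*_HG_2$ or $G=G_1*_H$, that $G$, $H$ and the vertex
groups are hyperbolic, and that both inclusions of $H$ into vertex groups
are quasi-isometric embeddings. Then $H$ is quasiconvex in $G$ if and
only if its height in $G$ is finite.
\end{theorem}

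\begin{proof}
If $H$ is quasiconvex, its height is finite by Lemma \ref{height}.
Conversely, suppose the height is finite, and let $k$ be an integer
exceeding it. If $d_T(v,w)=k$, the geodesic from $v$ to $w$ consists of
distinct edges $g_1e,\dots,g_ke$, so the cosets $g_1H,\dots,g_kH$ are
distinct. The group $G_v\cap G_w$ fixes all these edges. It is therefore
contained in $\bigcap_ig_iHg_i^{-1}$, which is finite by the choice of
$k$. Theorem \ref{poly} shows that $H$ is quasiconvex.
\end{proof}

\section{Consequences and questions}

\subsection*{\it Malnormality}

Recall that $H$ is \emph{almost malnormal} in $G_2$ if $H\cap gHg^{-1}$
is finite for every $g\in G_2\setminus H$. Theorem \ref{poly} gives the
following form of \cite[Proposition 5.1]{M2} directly.

\begin{proposition}
Let $G=G_1*_HG_2$ be as in Theorem \ref{main}. If $H$ is almost malnormal
in $G_2$, then $G_1$, $G_2$ and $H$ are quasiconvex in $G$.
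\end{proposition}

\begin{proof}
One of the two interior vertices of a segment of length $3$ in $T$ is a
translate of $u_2$. The two edges of the segment at that vertex have
finite common stabilizer. So Theorem \ref{poly} applies with $k=3$.
\end{proof}

\subsection*{\it Graphs of groups}

The extension to finite graphs of groups is known (see \cite{Ka,Sw} and
the editors' comments in \cite{M2}). Our argument gives it with only a
change of notation.

\begin{proposition}\label{graphs}
Let a hyperbolic group $G$ be the fundamental group of a finite graph of
hyperbolic groups whose edge maps are quasi-isometric embeddings. The
edge groups all have finite height in $G$ if and only if they are all
quasiconvex in $G$. In that case the vertex groups are quasiconvex too.
\end{proposition}

\begin{proof}
Lemma \ref{height} gives one direction. For the other, let $k$ exceed the
sum of the heights of the edge groups. In a segment of length $k$ in the
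Bass--Serre tree $T$, some orbit of edges is represented more often than
the height of its edge group. So the endpoints of the segment have finite
common stabilizer.

Build $X$ on the vertex set $G\times V$, where $V$ represents the orbits
of vertices of $T$, with edges of the first kind as before. From each
orbit of edges choose an edge $e$ joining $u$ to $tu'$, with $u,u'\in V$
and $t\in G$. For every $g\in G$ attach a rung from $(g,u)$ to $(gt,u')$,
lying over $ge$. There are finitely many orbits, so the constants
$\delta,q,M,C$ of \S3 can be chosen uniformly. The proofs of Lemmas
\ref{count} and \ref{push} and of Theorem \ref{poly} then apply as
written, with each edge group in the role of $H$.
\end{proof}

\subsection*{\it Other questions}

Lemma \ref{push} depends on the splitting, so we say nothing about
Swarup's question in general. Proposition \ref{graphs} assumes that every
edge group has finite height, so it also does not answer the question in
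\cite[\S5]{M2} about a single edge group.

The polynomial bound in Theorem \ref{poly} did not use the hyperbolicity
of $G$, which entered only through Lemma \ref{gap}. Under the other
hypotheses of that theorem, hyperbolicity of $G$ is a consequence of the
combination theorem \cite{BF}.

\begin{question}
Can this acylindrical case of the combination theorem be proved by an
equally short count?
\end{question}

\end{document}
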